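\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{convention}{Convention}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Se}{\mathcal S^{(e)}}

\begin{document}

\title[Entropy numbers, type and cotype]{Eigenvalues of compactly perturbed operators: entropy numbers, type, cotype and the growth of powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the number of eigenvalues of $A+K$ outside a disk in terms of the entropy numbers of $K$, the growth of the powers of $A$, and the type $a>1$ and cotype $b$ of the underlying space. The bound sharpens a theorem of Hansmann. For entropy numbers in weak $l_p$, his exponent $p+1$ drops to $\max\{p,1+p(1/a-1/b)\}$, with a logarithm where the two terms agree. The new exponent is optimal for all $a,b,p$. On Lebesgue spaces the dependence on the powers of $A$ is optimal too, except possibly for two values of $p$.
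\end{abstract}

\maketitle

\section{Introduction}

By an inequality of Carl \cite{Carl}, the eigenvalues of a compact operator $K$ on a complex Banach space $X$ are dominated by its entropy numbers: $|\lambda_n(K)|\le\sqrt2\,e_n(K)$. The geometry of $X$ plays no role here. It does play a role once $K$ is added to a non-compact operator $A$, and this is the subject of the present paper.

Let $n_{A+K}(s)$ count the eigenvalues of $A+K$ of modulus greater than $s$, with algebraic multiplicity. Put $M_A(r)=\sup_{n\ge0}\|A^n\|/r^n$ and $\|K\|_{p,\infty}=\sup_n n^{1/p}e_n(K)$. Improving on \cite{DHHK,H15}, Hansmann \cite[Theorem 2]{H} proved that on every Banach space
\begin{equation}\label{eq:H}
n_{A+K}(s)\le C_p\,\frac{s\,M_A(r)^p}{(s-r)^{p+1}}\,\|K\|_{p,\infty}^p,\qquad s>r>r(A).
\end{equation}
On a Hilbert space, with $r=\|A\|$ and $p>1$, the exponent $p+1$ can be replaced by $p$, see \cite{H11,H}. The question whether it can be lowered beyond Hilbert spaces is raised in \cite{DHHK,H15,H}.

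We first describe our results for $r=\|A\|=1$. Let $X$ have type $a>1$ and cotype $b$, where $a<b<\infty$, and put
\[
\kappa=\frac1a-\frac1b,\qquad p_0=\frac1{1-\kappa}.
\]
Theorem \ref{thm:1} shows that, for $0<\delta\le1/2$,
\begin{equation}\label{eq:intro}
n_{A+K}(1+\delta)\le C\|K\|_{p,\infty}^p\cdot
\begin{cases}
\delta^{-p},&p>p_0,\\
\delta^{-p}\ln^p(1/\delta),&p=p_0,\\
\delta^{-1-\kappa p},&p<p_0.
\end{cases}
\end{equation}
The same holds with $\kappa=1/2$ if $X$ or $X^*$ has cotype $2$. This covers all spaces $L_t$ with $1\le t\le\infty$ and $t\ne2$, for which $\kappa=|1/t-1/2|$. Thus the exponent in \eqref{eq:H} is lowered for every $p$, and for $p>p_0$ the Hilbert space exponent is restored. No approximation property is assumed. Example \ref{ex:1} shows that the exponents in \eqref{eq:intro} are optimal for all $a,b,p$.

For general $A$, Theorem \ref{thm:1} is, up to the constant, never weaker than \eqref{eq:H}. For instance, if $p>\min\{a/(a-1),b\}$, it removes the whole factor $s/(s-r)$:
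\begin{equation}\label{eq:large}
n_{A+K}(s)\le C\,\frac{M_A(r)^p}{(s-r)^p}\,\|K\|_{p,\infty}^p .
\end{equation}
For smaller $p$ there is a trade-off between $M_A(r)$ and $s-r$. On $l_t$, $t\neq 2$, we determine it up to constants for $p\notin\{p_0,2\}$ (Theorem \ref{thm:4}). We also obtain a perturbative version of Carl's inequality for arbitrary compact $K$ (Theorem \ref{thm:2}).

Some points remain open. If $X$ has finite cotype $b>2$ but only type $1$, we reach the exponents of \eqref{eq:intro} only up to an arbitrary $\eps>0$ (Theorem \ref{thm:3}). If $a<2<b$, we do not know whether the dependence on $M_A(r)$ is optimal, or whether a single pair $A,K$ attains the rate in \eqref{eq:intro} for $p\le p_0$.

As in \cite{DHHK,H15}, we start from Jensen's formula and the operators $K(z-A)^{-1}$. The new step is to estimate their eigenvalues at many points $z$ simultaneously. For this we combine the volume comparison behind Carl's inequality \cite{CS} with Maurey's empirical method \cite{Maurey}, which is used on several scales as in the study of convex hulls \cite{CKP}. We apply that method twice, once in a space of type $a$ and once in the dual of a space of cotype $b$. The powers of $A$ are handled by a weighted variant of Rota's model \cite{Rota}, another version of which appears in \cite{H}, and by a factorization in the spirit of Peller \cite{Peller}.

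Section \ref{sec:prelim} lists the known results we use. Section \ref{sec:main} contains the eigenvalue estimates, and Section \ref{sec:Lt} treats their sharpness on Lebesgue spaces.

\section{Preliminaries}\label{sec:prelim}

We write $B_Y$ for the closed unit ball of $Y$ and $a'$ for the exponent conjugate to $a$. The letters $C,c$ denote positive constants which may depend on $X,a,b,p,q$ and may change from line to line.

\subsection{Entropy numbers}
The entropy number $e_n(K)$ is the infimum of all $\eps$ such that $K(B_X)$ can be covered by $2^{n-1}$ balls of radius $\eps$. For real $x>0$ we put $e_x=e_{\lceil x\rceil}$. The ideal $\Se_{p,q}$ consists of all $K$ for which the Lorentz quasi-norm $\|K\|_{p,q}:=\|(e_n(K))\|_{l_{p,q}}$ is finite. The approximation numbers $a_n(K)$ satisfy
\begin{equation}\label{eq:carl}
\|K\|_{p,\infty}\le C\sup_n n^{1/p}a_n(K),
\end{equation}
see \cite{Carl,CS}.

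Let $\mathcal H_m=\{h\in\mathbb N^m:\sum_k h_k\le2m\}$. This set has at most $4^m$ elements, and every nonnegative vector with sum at most $m$ is dominated by one of them. Hence the unit ball of $l_2^m(X)$ is covered by the products $\prod_k(h_k/m)^{1/2}B_X$, $h\in\mathcal H_m$. For the direct sum $K^{(m)}$ of $m$ copies of $K$ on $l_2^m(X)$ this gives $e_{3km}(K^{(m)})\le\sqrt2e_k(K)$. Together with $\|K^{(m)}\|=\|K\|$ we obtain
\begin{equation}\label{eq:copies}
e_{mx}(K^{(m)})\le\sqrt2\,e_{x/6}(K),\qquad x>0 .
\end{equation}

\subsection{Type, cotype and volume}
A space has \emph{type} $a\in[1,2]$ with constant $T$ if $\mathbb E\|\sum\pm y_i\|^a\le T^a\sum\|y_i\|^a$ for all finite families, the signs being independent and uniform. It has \emph{cotype} $b\in[2,\infty)$ if $\sum\|y_i\|^b\le C\,\mathbb E\|\sum\pm y_i\|^b$. We use the following facts; general references are \cite{Pisier,TJ}.

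\begin{enumerate}
\item[(F1)] If $Y$ has type $a$ and cotype $b$, then so has $L_u(Y)$ for $a\le u\le b$. If $a>1$, then $Y^*$ has cotype $a'$, and by Pisier's theorem the $K$-convexity constant $\mathsf K(Y)$ is finite. The type $b'$ constant of $Y^*$ is at most $C\mathsf K(Y)$ times the cotype $b$ constant of $Y$. The constant $\mathsf K$ does not increase on subspaces, and $\mathsf K(Y)\le C\ln(1+\dim Y)$.
\item[(F2)] Let $R$ be a compact operator between two Banach spaces, one of which is $K$-convex. Then $e_x(R^*)\le Le_{x/L}(R)$ for all $x>0$, where $L$ depends only on the $K$-convexity constant \cite{AMST}, \cite[Theorem 1.1]{EM}. For operators of rank at most $n$ between arbitrary spaces this holds with $L=C\ln^2(2+n)$ \cite[Corollary 1.2]{EM}.
\item[(F3)] For any two symmetric convex bodies $D\subset\mathbb R^d$, the products $\vol(D)\vol(D^\circ)$ differ by a factor of at most $C^d$. If $E$ is a $d$-dimensional subspace of a fixed space of cotype $2$, then $B_E$ contains an ellipsoid of volume at least $C^{-d}\vol(B_E)$. See \cite{BM} for both statements.
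\item[(F4)] Symmetric convex bodies satisfy
\[
\vol(D_0\cap D_1)\vol(D_0+D_1)\ge\vol(D_0)\vol(D_1),
\]
because the convolution of their indicator functions is largest at $0$.
\end{enumerate}

\section{Eigenvalues of compactly perturbed operators}\label{sec:main}

\begin{convention}
In this section $A$ is bounded and $K\ne0$ is compact on the complex Banach space $X$. We take $s>r>0$ such that $M:=M_A(r)<\infty$, which holds for every $r>r(A)$, and put $\delta=(s-r)/s$. The eigenvalues of $A+K$ of modulus greater than $r$ are listed with algebraic multiplicity as $|\lambda_1|\ge|\lambda_2|\ge\dots$, and a finite list is continued by the value $r$.
\end{convention}

We consider two assumptions on $X$:
\begin{enumerate}
\item[(G1)] $X$ has type $a$ and cotype $b$, where $1<a\le2\le b<\infty$ and $a<b$.
\item[(G2)] $X$ or $X^*$ has cotype $2$. In this case we put $a=1$ and $b=2$.
\end{enumerate}
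With $\kappa=1/a-1/b$ we define
\[
\omega(x)=\min\{x^{1/a'},\,x^{1/b},\,Mx^{1-\kappa}\},\qquad
\Xi(\delta,M)=\int_{\delta/2}^1\omega(x)\,x^{-1/p}\,\frac{dx}x .
\]
Note that $1-\kappa=1/a'+1/b$ and
\begin{equation}\label{eq:omega}
y^{1/b}\omega(x)\le\omega(yx)\le y^{1-\kappa}\omega(x),\qquad 0<x\le yx\le1 .
\end{equation}

\begin{thm}\label{thm:1}
Assume \textup{(G1)} or \textup{(G2)}, and let $K\in\Se_{p,\infty}$, $p>0$. Then
\[
n_{A+K}(s)\le C\left(\frac{M\,\Xi(\delta,M)}{s-r}\right)^p\|K\|_{p,\infty}^p .
\]
\end{thm}

\begin{rem}
The crude bound $\omega\le1$ gives back \eqref{eq:H}, up to the constant. The bound $\omega(x)\le Mx^{1-\kappa}$ gives \eqref{eq:intro}, and the first two terms of the minimum give \eqref{eq:large}.
\end{rem}

The second theorem requires no rate of decay of the entropy numbers.

\begin{thm}\label{thm:2}
Assume \textup{(G1)} or \textup{(G2)}. Then for all $n\in\mathbb N$
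\[
|\lambda_n|\le r+CM\sum_{k=1}^n\omega\Big(\frac kn\Big)\frac{e_k(K)}k .
\]
\end{thm}

Hardy's inequality for decreasing sequences turns this into a Banach space counterpart, for disks, of \cite[Theorem 3]{H}.

\begin{cor}
Assume \textup{(G1)} or \textup{(G2)}. If $p>p_0$ and $0<q\le\infty$, then
\[
\|(|\lambda_n|-r)\|_{l_{p,q}}\le CM^2\|K\|_{p,q}.
\]
If $p>\min\{a',b\}$, then $M^2$ can be replaced by $M$.
\end{cor}

Our first tool is a form of Jensen's formula which holds on every Banach space and needs no infinite determinants.

\begin{lemma}\label{lem:jensen}
For $\rho>r$ we have
\[
\sum_n\ln^+\frac{|\lambda_n|}\rho\le\frac3{2\pi}\int_0^{2\pi}\sum_j\ln^+\big|4\lambda_j\big(K(\rho e^{i\theta}-A)^{-1}\big)\big|\,d\theta .
\]
\end{lemma}

\begin{proof}
On the circle $\zeta=e^{i\varphi}/2$ consider the measure
\[
d\nu=\big(3-3|2e^{i\varphi}-1|^{-2}\big)\,d\varphi/2\pi .
\]
The subtracted term is the Poisson kernel at $1/2$. So $\nu$ is positive, has mass $2$, and satisfies $\int\zeta^{-k}d\nu=-1$ for $k\ge1$. Put
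\[
f(\lambda)=\ln|1-\lambda|+\int\ln|1-\lambda/\zeta|\,d\nu(\zeta).
\]
The integral is continuous in $\lambda$. Expanding the logarithms shows that $f=0$ for $|\lambda|\le1/2$. It follows that $f(\lambda)\le3\ln^+|4\lambda|$ everywhere.

For $|w|<1/r$ let $F(w)=wK(1-wA)^{-1}$ and $u(w)=\sum_jf(\lambda_j(F(w)))$. Using Riesz projections, we see that near any point $F$ is holomorphically similar to $F_0\oplus F_1$, where $F_0$ is a matrix function and $r(F_1)<1/2$. There
\[
u=\ln|\det(1-F_0)|+\int\ln|\det(1-F_0/\zeta)|\,d\nu(\zeta),
\]
and the second term is continuous and subharmonic. Since $1-w(A+K)=(1-F(w))(1-wA)$, the zeros of $\det(1-F_0)$ are the reciprocals of eigenvalues of $A+K$, with the same multiplicities \cite[Section XI.9]{GGK}. Thus $u$ is subharmonic, vanishes near $0$, and its Riesz measure dominates the counting measure of these reciprocals. Now apply Jensen's formula on $|w|=1/\rho$.
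\end{proof}

The next three lemmas concern coverings, and in them all spaces are regarded as real. We fix integers $n\ge m=2^J$ and put $n_j=2^{-j}n$, so that $n_j\ge1$. The indices run over $0\le j\le J$ and $1\le k\le m$.

\begin{lemma}\label{lem:maurey}
Let $Y$ have type $a$ with constant $T$, and let $\mathcal V_{k,j}\subset2^{j/a'}B_Y$ have at most $e^{3n_j}$ elements. Then the convex hull of $\{0\}\cup\bigcup\mathcal V_{k,j}$ is covered by $e^{14n}$ balls of radius $12T$.
\end{lemma}

\begin{proof}
We treat the union as disjoint and write $j=j(v)$ for $v\in\mathcal V_{k,j}$. Let $y=\sum\theta_vv$ with $\theta_v\ge0$ and $\sum\theta_v\le1$. Round the numbers $2^j\theta_v$ independently to neighbouring integers $Z_v$, in such a way that $\mathbb EZ_v=2^j\theta_v$. Then $\mathbb E|Z_v-2^j\theta_v|^a\le2^{j+1}\theta_v$. For $\hat y=\sum2^{-j}Z_vv$, symmetrization gives
\[
\mathbb E\|\hat y-y\|^a\le(2T)^a\sum_v2^{-ja}\,2^{j(a-1)}\,2^{j+1}\theta_v\le(4T)^a .
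\]
Also $\mathbb E\sum n_jZ_v\le n$. By Markov's inequality, some realization satisfies both $\|\hat y-y\|\le12T$ and $\sum n_jZ_v\le3n$. The number of nonnegative integer vectors with the latter property is at most
\[
e^{12n}\prod_v(1-e^{-4n_j})^{-1}\le\exp\Big(12n+2m\sum_je^{-n_j}\Big)\le e^{14n}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:type}
Let $Y$ have type $a$ with constant $T$, and let $0<\eta_0\le\dots\le\eta_J$. Suppose that $\Gamma_k\subset Y$ is covered by $e^{n_j}$ balls of radius $\eta_j$, for all $k,j$. Then $\Gamma_1+\dots+\Gamma_m$ is covered by $e^{15n}$ balls of radius
\[
m\cdot\min\Big\{\eta_J,\ 37T\sum_j2^{-j/a'}\eta_j\Big\}.
\]
\end{lemma}

\begin{proof}
For $y_k\in\Gamma_k$ choose centres $y_{k,j}$ with $\|y_k-y_{k,j}\|\le\eta_j$. The sum $\sum_ky_{k,J}$ takes at most $e^{mn_J}=e^n$ values, which gives the first radius. For the second, write
\[
\sum_k(y_k-y_{k,J})=\sum_k(y_k-y_{k,0})+\sum_k\sum_{j<J}(y_{k,j}-y_{k,j+1}).
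\]
The first sum on the right has norm at most $m\eta_0$. Let $\mathcal V_{k,j}$ be the set of possible values of $2^{j/a'}(y_{k,j}-y_{k,j+1})/(2\eta_{j+1})$. The double sum lies in the convex hull of these sets, dilated by
\[
2m\sum_{j<J}2^{-j/a'}\eta_{j+1}\le3m\sum_j2^{-j/a'}\eta_j .
\]
Lemma \ref{lem:maurey} completes the proof.
\end{proof}

Cotype enters through the following lemma. It improves the covering numbers of $m$ operators at once, on a subset of large volume.

\begin{lemma}\label{lem:cotype}
Let $E$ have real dimension $2n$, let $E^*$ have type $b'$ with constant $T$, and let $0<\eps_0\le\dots\le\eps_J$. Let $K_k:E\to Y$ be operators such that $K_k(B_E)$ and $K_k^*(B_{Y^*})$ are each covered by $e^{n_j}$ balls of radius $\eps_j$, for all $k,j$. Then there is a symmetric convex body $D\subset B_E$ with $\vol(D)\ge C^{-n}\vol(B_E)$ such that, for all $k,j$, the set $K_k(D)$ is covered by $e^{n_j}$ balls of radius $5T\sum_{i\le j}2^{-i/b}\eps_i$.
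\end{lemma}

\begin{proof}
Put $\rho_j=T2^{-j/b}$ and $\eta_j=\sum_{i\le j}\rho_i\eps_i$. Let $\mathcal N_{k,j}\subset E^*$ be the set of centres for $K_k^*(B_{Y^*})$. Let $\Phi_{k,j}$ consist of all $\pm\phi/\|\phi\|$, where $\phi\ne0$ belongs to $\mathcal N_{k,j}$ or, if $j<J$, to $\mathcal N_{k,j}-\mathcal N_{k,j+1}$. This set has at most $4e^{3n_j/2}\le e^{3n_j}$ elements. Define
\[
D=\{x\in B_E:\phi(x)\le\rho_j\text{ for all }k,j\text{ and }\phi\in\Phi_{k,j}\}.
\]
Then $D^\circ\subset B_{E^*}+W$, where $W$ is the convex hull of $0$ and the sets $\rho_j^{-1}\Phi_{k,j}$. By Lemma \ref{lem:maurey}, $D^\circ$ is covered by $e^{14n}$ balls of radius $13$. The volume bound now follows from (F3).

Let $x\in D$ and $\psi\in B_{Y^*}$, and put $\phi=K_k^*\psi$. Choose $\phi_i\in\mathcal N_{k,i}$ with $\|\phi-\phi_i\|\le\eps_i$. From $\phi=\phi_j+\sum_{i<j}(\phi_i-\phi_{i+1})+(\phi-\phi_0)$ we obtain
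\[
\psi(K_kx)\le\rho_j(\|\phi\|+\eps_j)+2\sum_{i<j}\rho_i\eps_{i+1}+\eps_0\le\rho_j\|K_k^*\psi\|+4\eta_j .
\]
By the Hahn--Banach theorem, $K_kx\in\rho_jK_k(B_E)+4\eta_jB_Y$. This set is covered by $e^{n_j}$ balls of radius $\rho_j\eps_j+4\eta_j\le5\eta_j$.
\end{proof}

We can now prove the central estimate.

\begin{prop}\label{prop}
Assume \textup{(G1)} or \textup{(G2)}. Let $m=2^J$, and let $B$ be an operator on $X$ with $\|B^l\|\le Me^{-l/m}$ for all $l\ge0$. Let $\mu_1\ge\mu_2\ge\dots$ be the moduli of the eigenvalues of the $m$ operators $K(1-\zeta B)^{-1}$, $\zeta^m=1$, listed together with multiplicity. Then
\[
\mu_n\le CMm\sum_{j=0}^J\omega(2^{-j})\,e_{c2^{-j}n}(K),\qquad n\in\mathbb N .
\]
\end{prop}

\begin{proof}
\emph{Step 1: reductions.} We may assume that $\mu_n>0$ and $n\ge m$. Indeed, for $n<m$ we apply the estimate with index $mn$ to $B^{(m)}$ and $K^{(m)}$ on $l_2^m(X)$ and use \eqref{eq:copies}. By (F1), the constants for these spaces do not depend on $m$.

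The numbers $\mu_n$ do not change if $B,K$ are replaced by $B^*,K^*$. Under (G1), this replaces $(a,b)$ by $(b',a')$ and preserves $\omega$. By (F1) and (F2) we may therefore assume $1/a'\ge1/b$ in this case. Under (G2) we assume for now that $X$ has cotype $2$.

\emph{Step 2: factorization.} Under (G1) put $\alpha=1/a'+\kappa/2$ and $\beta=1/b+\kappa/2$. Under (G2) put $\alpha=0$ and $\beta=1$. In both cases $\alpha+\beta=1$. For $0\le\gamma\le1$, the Taylor coefficients of $(1-w)^{-\gamma}$ satisfy $0\le c_l^\gamma\le(l+1)^{\gamma-1}$.

We index $X^m$ by the integers modulo $m$, let $(\Sigma x)_k=x_{k-1}$, and define
\[
S=(1-\Sigma B^{(m)})^{-\alpha}\,K^{(m)}\,(1-\Sigma B^{(m)})^{-\beta}.
\]
This operator commutes with $\Sigma$, and on $\ker(\Sigma-\zeta)$ it is similar to $K(1-\zeta B)^{-1}$. Choosing a suitable invariant subspace in each of these kernels, we find a subspace $E\subset X^m$ of complex dimension $n$, invariant under $S$ and $\Sigma$, with $|\det S|_E|\ge\mu_n^n$. Moreover $S=\sum_kU_kKV_k$, where
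\[
V_kx=\sum_{l\ge0}c_l^\beta B^lx_{k-l},\qquad
(U_ky)_{k+i}=\sum_{d\ge0}c^\alpha_{dm+i}B^{dm+i}y\quad(0\le i<m).
\]

\emph{Step 3: choice of norms.} Under (G1) let $Z$ be $X$ with the equivalent norm
\[
|y|^2=m^{-\kappa/2}\sum_{l\ge0}(l+1)^{\kappa/2-1}e^{l/m}\|B^ly\|^2 .
\]
Under (G2) let $Z=X$. In both cases $Z$ embeds isometrically in $l_2(X)$. Write $L_u^m$ for $X^m$ with the norm $(\frac1m\sum_k|x_k|^u)^{1/u}$.

Under (G1) we have, for $l,d\ge0$ and $0\le i<m$,
\begin{gather*}
|B^ly|\le CMe^{-l/m}\|y\|,\qquad
\|B^{dm+i}y\|\le Me^{-d}\Big(\frac m{i+1}\Big)^{\kappa/4}|y|,\\
\sum_{l\ge0}c_l^\beta\|B^ly\|\le Cm^\beta|y| .
\end{gather*}
The first bound follows directly from the definition. For the second, square the inequalities $\|B^{dm+i}y\|\le Me^{-d}\|B^ly\|$, $l\le i$, and sum them with the weights $(l+1)^{\kappa/2-1}$. The third is the Cauchy--Schwarz inequality, since $2\beta>\kappa/2$. As $(1-\alpha)a<1$ and $(1-\beta+\kappa/4)b'<1$, the three bounds give, in this order,
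\begin{equation}\label{eq:UV}
\begin{gathered}
\|U_k\|_{X\to L_a^m}\le CMm^{\alpha-1},\qquad\|V_k\|_{L_b^m\to X}\le CMm^\beta,\\
\frac1m\sum_k\|V_kx\|\le Cm^\beta\|x\|_{L_1^m}.
\end{gathered}
\end{equation}
The last estimate contains no factor $M$. Under (G2) we simply have $\|U_k\|_{X\to L_1^m}=1/m$ and $\|V_k\|_{L_2^m\to X}\le CMm$.

\emph{Step 4: a set of large volume.} Let $G_a$ and $G_b$ be the unit balls of $E$ in $L_a^m$ and $L_b^m$. Put $N_k(x)=|x_k|+m^{-\beta}\|V_kx\|$ under (G1), and $N_k(x)=|x_k|$ under (G2). On $G_a$ we have $\frac1m\sum_kN_k\le C_0$. Hence, for some $h\in\mathcal H_m$, the symmetric convex set
\[
G=\{x\in G_a:N_k(x)\le C_0h_k\text{ for all }k\}
\]
has volume at least $4^{-m}\vol(G_a)$. The shift $\Sigma$ preserves volume on $E$ and permutes the $N_k$ cyclically. So on the Minkowski sum $D_0=(2C_0m)^{-1}\sum_{i<m}\Sigma^iG$ we have $N_k\le1$ for all $k$. In particular $D_0\subset G_b$. The Brunn--Minkowski inequality and $m\le n$ give $\vol(D_0)\ge C^{-n}\vol(G_a)$.

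Next we apply Lemma \ref{lem:cotype} to $K_k=KV_k|_E$. As the unit ball of $E$ we take $G_b$ under (G1), and the ellipsoid in $G_b$ provided by (F3) under (G2). In both cases $\mathsf K(E)$ and the type $b'$ constant of $E^*$ are bounded. Put $\eps_j=e_{cn_j}(K)$, with $c$ small. By (F2), the hypotheses of the lemma hold with the radii $CMm^\beta\eps_j$. We obtain a body $D_1\subset G_b$ with $\vol(D_1)\ge C^{-n}\vol(G_b)$.

By (F4), the set $D=D_0\cap D_1$ satisfies $\vol(D)\ge C^{-n}\vol(G_a)$. Each $KV_k(D)$ is covered by $e^{n_j}$ balls of radius $Cm^\beta\eta_j$, where
\[
\eta_j=M\sum_{i\le j}2^{-i/b}\eps_i .
\]
Under (G1) we also have $V_k(D)\subset m^\beta B_X$, so there $\eta_j$ may be replaced by $\min\{\eps_j,\eta_j\}$.

\emph{Step 5: comparison of volumes.} We apply Lemma \ref{lem:type} in $L_a^m$ to the sets $U_kKV_k(D)$. It covers $S(D)$ by $e^{15n}$ balls of radius
\[
R=CMm\sum_j2^{-j/a'}\min\{\eps_j,\eta_j\}\ \text{ under (G1)},\qquad R=Cm\,\eta_J\ \text{ under (G2)}.
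\]
Since $S(D)\subset E$, it follows that
\[
\mu_n^{2n}\vol(D)\le\vol(S(D))\le e^{15n}(2R)^{2n}\vol(G_a).
\]
Thus $\mu_n\le CR$. Under (G2) we have $\omega(x)=x^{1/2}$, and this is the assertion.

Under (G1) we have $\omega(x)=x^{1/a'}\min\{1,Mx^{1/b}\}$. Let $j_0\ge0$ be the least integer with $M\le2^{j_0/b}$. We bound the minimum in $R$ by $\eps_j$ for $j<j_0$ and by $\eta_j$ for $j\ge j_0$. The first part is $\sum_{j<j_0}\omega(2^{-j})\eps_j$. In the second part the coefficient of $\eps_i$ is at most
\[
CM2^{-i/b}2^{-\max(i,j_0)/a'}\le C\omega(2^{-i}),
\]
where for $i<j_0$ we used $M\le2^{j_0/b}$ and $1/b\le1/a'$. This proves the assertion.

Finally, suppose that $X^*$ has cotype $2$. We run the (G2) argument for $B^*,K^*$. Entropy numbers enter it only through the operators $K^*V_k|_E$ and their adjoints, where $E$ is Euclidean. Now $K^*V_k|_E=(W_kK)^*$, where $W_k:X\to E^*$ is the restriction of $(V_k|_E)^*$ to $X$. So (F2) again gives the required radii in terms of the entropy numbers of $K$.
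\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Put $\rho=(s+r)/2$ and choose $m=2^J\in[2/\delta,4/\delta)$. Then $\ln(s/\rho)\ge1/m$ and $r/\rho\le e^{-1/m}$. For $|z|=\rho$, Proposition \ref{prop} applies to $B=A/z$; call the resulting numbers $\mu_i(z)$. We average the integrand of Lemma \ref{lem:jensen} over rotations by $m$th roots of unity. Since $K(\bar\zeta z-A)^{-1}=\zeta z^{-1}K(1-\zeta B)^{-1}$, we obtain
\begin{equation}\label{eq:count}
n_{A+K}(s)\le3\sup_{|z|=\rho}\sum_i\ln^+\frac{8\mu_i(z)}s .
\end{equation}
By the proposition and \eqref{eq:omega},
\begin{equation}\label{eq:mu}
\frac{8\mu_i(z)}s\le\frac{CM}{s-r}\int_{\delta/8}^1\omega(x)\,e_{cix}(K)\,\frac{dx}x .
\end{equation}
Insert $e_y(K)\le\|K\|_{p,\infty}y^{-1/p}$. By \eqref{eq:omega}, raising the lower limit to $\delta/2$ then costs only a constant factor. So the right-hand side is at most $\Lambda i^{-1/p}$, with $\Lambda=CM\,\Xi(\delta,M)\|K\|_{p,\infty}/(s-r)$. It remains to note that $\sum_i\ln^+(\Lambda i^{-1/p})\le\Lambda^p/p$.
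\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let
\[
g(y)=\int_0^1\omega(x)e_{yx}(K)\,\frac{dx}x=\int_0^y\omega(x/y)e_x(K)\,\frac{dx}x .
\]
This function decreases to $0$, and $yg(y)$ is nondecreasing by \eqref{eq:omega}. Suppose that $r<s<|\lambda_n|$. Then \eqref{eq:count} and \eqref{eq:mu} give $n\le3\sum_i\ln^+(\Lambda g(i))$ with $\Lambda=CM/(s-r)$.

Let $i_0$ be the largest integer with $\Lambda g(i_0)>1$. For $i\le i_0$ we have $\Lambda g(i)\le(i_0+1)/i$. Hence $n\le3\sum_{i\le i_0}\ln((i_0+1)/i)\le3i_0$, and therefore $g(n)\ge g(i_0)/3>1/(3\Lambda)$. This means that $s-r\le CMg(n)$. Finally, \eqref{eq:omega} gives $g(n)\le C\sum_{k\le n}\omega(k/n)e_k(K)/k$. Let $s$ increase to $|\lambda_n|$.
\end{proof}

Finite cotype alone is enough to lower the exponent $p+1$.

\begin{thm}\label{thm:3}
Let $X$ or $X^*$ have cotype $b<\infty$, let $K\in\Se_{p,\infty}$, and put $\gamma=\max\{p,\,p+1-p/b\}$. Then $n_{A+K}(s)=O((s-r)^{-\gamma-\eps})$ as $s\downarrow r$, for every $\eps>0$.
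\end{thm}

\begin{proof}
Here the constants may also depend on $A,K,r,\eps$. For $n\ge m$ we repeat the (G2) argument of Proposition \ref{prop} with the exponents $(1,b)$, keeping $G_b$ as the unit ball of $E$. By the last statements of (F1) and (F2), the constants in Step 4 grow at most like powers of $\ln n$. This gives
\[
\mu_n\le C(\ln n)^Cm\sum_{j\le J}2^{-j/b}(2^j/n)^{1/p}\le C(\ln n)^{C+1}(m^\gamma/n)^{1/p}.
\]
As $\gamma\ge1$, at most $Cm^{\gamma+\eps/2}$ terms in \eqref{eq:count} are nonzero. Each of them is $O(\ln m)$, because $\mu_1\le Cm$.
\end{proof}

The following example shows that the exponents in \eqref{eq:intro} cannot be lowered.

\begin{ex}\label{ex:1}
Let $1\le a\le2\le b<\infty$, $a<b$ and $p>0$. We construct a space $X$ of type $a$ and cotype $b$ which carries, for every small $\delta$, a contraction $A$ and a finite rank operator $K\ne0$ with
\[
n_{A+K}(1+\delta)\ge c\,\delta^{-\max\{p,1+\kappa p\}}\|K\|_{p,\infty}^p .
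\]
For the exponent $p$, take $A=1$ and let $K$ be $2\delta$ times a contractive projection of rank one.

For the other exponent, fix an integer $L>\kappa p$. Put $\sigma=\kappa/L$ and $1/t_i=1/a-i\sigma$ for $0\le i\le L$. The space $X=l_{t_0}(l_{t_1}(\cdots l_{t_L}))$ has type $a$ and cotype $b$ by (F1). Denote its unit vectors by $[j_0,\dots,j_L]$, $j_i\ge0$. Let $m=\lfloor1/(4\delta)\rfloor$, and let $I$ be the set of unit vectors for which $j_1,\dots,j_{L-1}$ and $j_0+j_L$ lie in $\{1,\dots,m\}$. On $I$ put
\begin{align*}
A[j_0,\dots,j_L]&=[j_0+1,j_1,\dots,j_{L-1},j_L-1]\qquad(j_L\ge1),\\
K[j_0,\dots,j_{L-1},0]&=2\,[0,j_0,\dots,j_{L-1}],
\end{align*}
and let each operator vanish on all remaining unit vectors. Then $A$ is a contraction. The operator $A+K$ permutes $I$ with weights $1$ and $2$, and the weight $2$ occurs at least once in any $m+1$ consecutive steps. So it has $\#I\ge m^{L+1}/2$ eigenvalues of modulus at least $2^{1/(m+1)}>1+\delta$. It remains to show that $\|K\|_{p,\infty}^p\le Cm^{L-\kappa p}$.

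The operator $K/2$ factors contractively through the identity map from $Y_0=l_{t_0}^m(\cdots l_{t_{L-1}}^m)$ to $Y_1=l_{t_1}^m(\cdots l_{t_L}^m)$. Both spaces have dimension $d=m^L$. Every $x\in B_{Y_0}$ is a coordinatewise product $g^\sigma y$ with $g\ge0$, $\sum g\le1$ and $y\in B_{Y_1}$. This follows by induction over the levels, splitting each block norm $\xi$ at level $i$ as $\xi^{t_i\sigma}\xi^{t_i/t_{i+1}}$.

Given $1\le k\le d$, put $h=\lfloor kg\rfloor$. There are at most $\binom{d+k}k$ possible vectors $h$, and $|x|\le k^{-\sigma}2^h|y|$. The part of $x$ off the support of $h$ has $Y_1$-norm at most $k^{-\sigma}$. The part on the support lies in $k^{-\sigma}\operatorname{diag}(2^h)G$, where $G$ is the corresponding coordinate section of $B_{Y_1}$. Since $\sum h\le k$, a comparison of volumes covers $\operatorname{diag}(2^h)G$ by $9^k4^k$ translates of $G$.

Let $N(\eps)$ be the least number of $Y_1$-balls of radius $\eps$ covering $B_{Y_0}$. As $\sigma p<1$, we have shown that
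\[
\ln N(2k^{-\sigma})\le Ck\ln(ed/k)\le Cd^{1-\sigma p}k^{\sigma p}.
\]
For $\eps<2d^{-\sigma}$, subdividing the balls gives $\ln N(\eps)\le Cd+2d\ln(6d^{-\sigma}/\eps)$. Altogether $\ln N(\eps)\le Cd^{1-\sigma p}\eps^{-p}$ for all $\eps>0$. Since $d^{1-\sigma p}=m^{L-\kappa p}\ge1$ and $\|K\|=2$, the claim follows.
\end{ex}

\section{The Lebesgue space case}\label{sec:Lt}

Let $X=l_t$ with $1\le t\le\infty$ and $t\ne2$. For $1<t<\infty$, assumption (G1) holds with $\{a,b\}=\{t,2\}$, and at the endpoints (G2) holds. Thus $\kappa=|1/t-1/2|$ and $\omega(x)=\min\{x^{1/2},Mx^{1-\kappa}\}$. We now regard $\delta$ and $M$ as free parameters and put
\[
\Psi(\delta,M)=\big(M\,\Xi(\delta,M)/\delta\big)^p .
\]
If $M_A(1)\le M$ and $\delta\le1$, Theorem \ref{thm:1} gives $n_{A+K}(1+\delta)\le C\Psi(\delta,M)\|K\|_{p,\infty}^p$. This bound is sharp in both variables.

\begin{thm}\label{thm:4}
Suppose that either $p\notin\{p_0,2\}$ and $M\ge1$, or $1<t<\infty$, $p>0$ and $M=1$. For every $0<\delta<\delta_0$ there are an operator $A$ on $l_t$ with $M_A(1)\le M$ and a finite rank operator $K\ne0$ such that
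\[
n_{A+K}(1+\delta)\ge c\,\Psi(\delta,M)\,\|K\|_{p,\infty}^p .
\]
The constants $c$ and $\delta_0$ depend only on $t$ and $p$.
\end{thm}

\begin{proof}
We will find $A$, $K$ and a number $1\le h\le1/\delta$ with
\begin{equation}\label{eq:goal}
\Psi(\delta,M)\sup_nn\,a_n(K)^p\le Ch,\qquad\sum_n\ln^+\frac{|\lambda_n|}{1+\delta}\ge ch\delta .
\end{equation}
These properties pass to adjoints, so it is enough to construct the operators for $t<2$.

Let us first see why \eqref{eq:goal} suffices. From \eqref{eq:omega} we get $\Psi(y\delta,M)\le y^{-1-\kappa p}\Psi(\delta,M)$ for $1\le y\le1/\delta$. So \eqref{eq:carl} and Theorem \ref{thm:1} give
\[
n_{A+K}(s)\le Ch\,s^{-p}\big(\delta s/(s-1)\big)^{1+\kappa p},\qquad s\ge1+2\delta .
\]
For $2\le R\le1/\delta$ it follows that
\[
ch\delta\le\int_{1+\delta}^\infty n_{A+K}(s)\,\frac{ds}s\le R\delta\,n_{A+K}(1+\delta)+Ch\delta R^{-\kappa p}.
\]
Taking for $R$ a large constant, we obtain $n_{A+K}(1+\delta)\ge ch$. Together with \eqref{eq:carl} and \eqref{eq:goal}, this proves the theorem.

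\emph{The case $p\ne p_0$.} The function $\omega(x)x^{-1/p}$ is pieced together from at most two nonconstant powers. Hence there is an integer $1\le h\le1/\delta$ with $\Xi(\delta,M)\le C\omega(1/h)h^{1/p}$. Put $\ell=\lfloor1/(h\delta)\rfloor$. Let $U$ be the right shift on $l_t(\mathbb N_0)$, let $u$ be the indicator of $\{0,\dots,\ell-1\}$, and let $v=\sum_{k=1}^h\pm U^{k\ell}u$. With the bilinear pairing,
\[
g(w):=\sum_{l\ge0}\langle U^lu,v\rangle w^{l+1}=w\Big(\sum_{j<\ell}w^j\Big)\Big(\sum_{j<\ell}w^{-j}\Big)\sum_{k=1}^h\pm w^{k\ell}.
\]
Consider $w=e^{i\theta}/(1+\delta)$ with $|\theta|\le1/\ell$. Both brackets have modulus at least $c\ell$, and $|w|^{h\ell}\ge1/e$. By the Paley--Zygmund inequality, the signs can be chosen so that $|g|\ge c_0\ell^2h^{1/2}$ on a set of $\theta$ of measure at least $c/\ell$.

Put $\Lambda=2/(c_0\ell^2h^{1/2})$ and $K_0=\tau\Lambda\langle\cdot,v\rangle u$, where $|\tau|=1$. The eigenvalues of $U+K_0$ outside the closed unit disk are the reciprocals of the zeros of $1-\tau\Lambda g$ in the open unit disk. The mean of $\ln|1-\tau\Lambda g|$ over $\tau$ is $\ln^+|\Lambda g|$. So Jensen's formula gives the second part of \eqref{eq:goal} for some $\tau$. Also $\|K_0\|=\Lambda\ell h^{1/t'}\le C\delta h^{1/2+1/t'}$.

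We now make the perturbation smaller by a similarity. The operators $P_1=\ell^{-1}\langle\cdot,u\rangle u$ and $P_2=(h\ell)^{-1}\langle\cdot,v\rangle v$ are contractive projections with $P_1P_2=P_2P_1=0$ and $\|P_2U^lP_1\|\le h^{-1/t'}$. Put
\[
M_1=\max\{1,M/9\},\qquad M_2=\min\{M_1,h^{1/t'}\},
\]
and $W=1+(M_1^{-1}-1)P_1+(M_2-1)P_2$. Let $A=WUW^{-1}$ and $K=WK_0W^{-1}=K_0/(M_1M_2)$. If $M\le9$, then $A=U$. Otherwise
\[
\|A^l\|\le4+2M_1+2M_2+M_1M_2h^{-1/t'}\le M .
\]
Since $\omega(1/h)=h^{-1/2}\min\{1,Mh^{-1/t'}\}$, we have $\|K\|\le C\delta/(M\omega(1/h))$. As $K$ has rank one, this gives the first part of \eqref{eq:goal}.

\emph{The case $p=p_0$, $M=1$, $1<t<2$.} Take an odd integer $h\in[1/(2\delta),1/\delta]$, so that $\Psi(\delta,1)\le C(h\ln h)^p$. We work on $l_t^h$ and extend the operators by zero. Let $A$ be the cyclic shift, let $\zeta=e^{2\pi i/h}$, and let $H=(h^{-1/2}\zeta^{(k-l)^2})_{k,l}$. This matrix is unitary and commutes with $A$. Put $K=16\tau DH$, where $D$ is diagonal with trace $1$. Since $\sum_{k<h}A^kDA^{-k}=1$,
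\[
(A+K)^h-1=16\tau HA^{-1}+O(\tau^2).
\]
Apply the maximum principle to the polynomial $\tau^{-h}\det((A+K)^h-1)$. For some $|\tau|=1$, the eigenvalues of $A+K$ satisfy $\prod|\lambda^h-1|\ge16^h$. As $|\lambda^h-1|\le2\max\{1,|\lambda|\}^h$, we get $\sum\ln^+|\lambda|\ge\ln8>2$. There are $h\le1/\delta$ eigenvalues, so the second part of \eqref{eq:goal} follows.

It remains to choose $D$. Fix an integer $d\ge t'/2$. By \cite{BC}, there are $N\ge ch^{1/d}$ integers $k_1,\dots,k_N$ in $[1,h/d)$ whose $d$-fold sums are distinct up to the order of the terms. Expanding the power gives
\[
\frac1h\sum_l\Big|\sum_ix_i\zeta^{-2k_il}\Big|^{2d}\le d!\,\|x\|_2^{2d}.
\]
By duality, the rows $k_1,\dots,k_N$ of $H$ define an operator $l_t^h\to l_2^N$ of norm at most $Ch^{1/t'-1/2}=Ch^{-\kappa}$. Let the entry of $D$ at $k_i$ be proportional to $1/i$, and let the other entries vanish. Deleting the rows $k_1,\dots,k_{n-1}$ and using H\"older's inequality, we find
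\[
a_n(K)\le\frac{Ch^{-\kappa}}{\ln h}\Big(\sum_{i\ge n}i^{-1/\kappa}\Big)^\kappa\le\frac{Ch^{-\kappa}}{\ln h}\,n^{-1/p}.
\]
Since $p-\kappa p=1$, this is the first part of \eqref{eq:goal}.
\end{proof}

On $l_t$ the rates in \eqref{eq:intro}, including the logarithm, are attained by a single pair of operators.

\begin{cor}
Suppose that $p\ne p_0$ or $1<t<\infty$. There are a contraction $A$ and an operator $K\in\Se_{p,\infty}$ on $l_t$ with $\limsup_{\delta\to0}n_{A+K}(1+\delta)/\Psi(\delta,1)>0$.
\end{cor}

\begin{proof}
Take the direct sum of $\lceil\Psi(\delta,1)/h\rceil$ copies of the pair in \eqref{eq:goal}. Since $\Psi(\delta,1)/h\to\infty$, we obtain contractions $A_\delta$ and finite rank operators $K_\delta$ with
\[
\|K_\delta\|\to0,\qquad \sup_nn\,a_n(K_\delta)^p\le C,\qquad n_{A_\delta+K_\delta}(1+\delta)\ge c\Psi(\delta,1).
\]
Choose $\delta_i\to0$ such that $\|K_{\delta_i}\|^{-p}\ge\sum_{j<i}\operatorname{rank}K_{\delta_j}$, and let $A,K$ be the $l_t$-sums of these pairs. Given $0<\eps<\|K\|$, let $i$ be the last index with $\|K_{\delta_i}\|>\eps$. Then $K$ has at most $\|K_{\delta_i}\|^{-p}+C\eps^{-p}\le(C+1)\eps^{-p}$ approximation numbers greater than $\eps$. So $K\in\Se_{p,\infty}$ by \eqref{eq:carl}.
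\end{proof}

\begin{rem}
A Hilbert space satisfies (G1) with $a=2$ and every $b>2$. Theorem \ref{thm:1} therefore gives
\[
n_{A+K}(s)\le CM_A(r)^\gamma(s-r)^{-p}\|K\|_{p,\infty}^p
\]
with $\gamma=p$ if $p>2$, and with every $\gamma>2$ if $1<p\le2$. No $\gamma<2$ is possible. Indeed, the rank one construction above also works for $t=2$. With $h=M^2\le1/\delta$ it gives $\|K\|\le C\delta$ and $\int_{1+\delta}^\infty n_{A+K}(s)\,ds/s\ge cM^2\delta$, whereas the displayed estimate bounds this integral by $CM^\gamma\delta$.

In particular, the second estimate of Corollary 3 in the arXiv version of \cite{H}, which has $\gamma=p$, cannot hold for $1<p<2$. The renorming used for it does not stay within the class of Hilbert spaces. Estimate \eqref{eq:H} is not affected.
\end{rem}

\end{document}
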